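# CP violation with any number of $S_3$ leptoquarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the CP-odd part of the $b\to s\ell\ell$ coefficient $\delta C_9$ generated by any number of scalar triplet leptoquarks $S_3$, with arbitrary masses, phases and lepton flavour structure. The known mass-dependent bound comes from $B_s$ mixing and assumes one triplet coupled to one lepton. We extend it, with a sharp constant, to lepton-flavour-conserving models with a single new phase. In general it fails, but $D^0$ mixing supplies a bound that no cancellation among the triplets can evade. For couplings to the $s$ and $b$ doublets it reads $|\delta C_9^\ell|\lesssim0.72\,g_b\,(30\,\mathrm{TeV}/M)^{3/2}$, where $M$ is the lightest mass and $g_b$ is the total third-generation coupling. The underlying inequality is nearly saturated even when the contribution to $B_s$ mixing vanishes. For one triplet, the charm mixing phase is sensitive to a purely imaginary $\delta C_9$, which the $B_s$ phase cannot see. This strengthens the $B_s$ bound above 25 TeV for every perturbative coupling.

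## 1. Introduction

In the Standard Model (SM) all quark CP violation comes from one phase of the CKM matrix, and its effect on $b\to s\ell\ell$ is very small. A CP-odd component in these transitions would therefore be a clean sign of new physics. The leptoquark $S_3=(\bar{\mathbf 3},\mathbf 3,1/3)$ generates one at tree level, through a complex coefficient $\delta C_9=-\delta C_{10}$.

Košnik and Smolkovič [1] determined how large $\mathrm{Im}\,\delta C_9$ can be for one triplet of mass $m$ with two couplings, $y_{b\mu}$ and $y_{s\mu}$. In that model the effect in $B_s$ mixing is proportional to $m^2(\delta C_9)^2$ [2]. They found that a large phase is allowed at a few TeV and is suppressed at higher mass. Much of the suppression came from the $B_s$ mixing phase, which measures only the product $\mathrm{Re}\,\delta C_9\,\mathrm{Im}\,\delta C_9$.

The situation has since changed. The ratios $R_{K^{(*)}}$ agree with lepton flavour universality [3], so the real part may vanish. LHCb has measured the imaginary parts of the muonic coefficients directly [4], while sizeable phases remain possible for electrons [5]. The universality data have also motivated models with several triplets [6]. The latest fit of complex $S_3$ couplings [7] still assumes one triplet coupled to muons.

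With more lepton flavours in the loop, the link to $B_s$ mixing is known to break [8]. To our knowledge, the only general mass-dependent limit left is then perturbativity [9]. Left-handed couplings cannot in general be aligned with both up and down quarks [10], and $D^0$ mixing has accordingly been used to constrain one triplet coupled to muons [8,11].

In this Letter we show that $D^0$ mixing has a positivity property which gives a bound for an arbitrary $S_3$ sector. In Sec. 2 we perform the matching, and in Sec. 3 we collect the constraints. In Sec. 4 we derive the bounds and give predictions. We conclude in Sec. 5.

## 2. Matching

### 2.1 Dimension-6 operators from the $S_3$ leptoquarks

Consider $N$ triplets with masses $m_a\ge M$ and no diquark couplings:
$$
\mathcal L\supset y^a_{i\ell}\,\overline{Q_i^C}\,(i\tau^2\tau^I)L_\ell\,S_3^{aI}+\text{h.c.},\qquad Q_i=(V^*_{ki}u_{Lk},\,d_{Li})^T. \tag{1}
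$$
For each $i=d,s,b$, we regard $y_i$ as an $N\times3$ matrix with indices $(a,\ell)$. The up-type quarks couple through $y_k=\sum_iV^*_{ki}y_i$.

For any $N\times3$ matrices $p,q$, and with $D(t)=\mathrm{diag}\,[1/(t+m_a^2)]$, define
$$
X_{pq}(t)=p^\dagger D(t)\,q,\qquad K(p,q)=\int_0^\infty\! dt\;\mathrm{Tr}\,[X_{pq}(t)^2],\qquad g(p)=\sqrt{\mathrm{Tr}\,p^\dagger p}. \tag{2}
$$
We abbreviate $g_i=g(y_i)$ and $X_{sb}=X_{y_sy_b}$. The couplings are tied to the widths by $\sum_a\Gamma_a/m_a=(g_d^2+g_s^2+g_b^2)/8\pi$.

Tree-level exchange gives the SMEFT coefficients
$$
[C_{lq}^{(1)}]_{\ell\ell'sb}=3\,[C_{lq}^{(3)}]_{\ell\ell'sb}=\tfrac34\,[X_{sb}(0)]_{\ell\ell'}. \tag{3}
$$

In the $\Delta F=2$ box, the two scalar lines pair the four vertices one way and the two lepton lines pair them the other way. Triplets $a,a'$ therefore carry the flavour factor $\sum_{\ell\ell'}y^{a*}_{i\ell}y^a_{j\ell'}y^{a'*}_{i\ell'}y^{a'}_{j\ell}$. For massless leptons the loop integral is $\int_0^\infty dt/[(t+m_a^2)(t+m_{a'}^2)]$, where $t$ is the Euclidean momentum squared [12]. The two isospin components that contribute give a factor $2^2+1^2=5$. Hence, in any basis of quark doublets,
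$$
[C_{qq}^{(1)}+C_{qq}^{(3)}]_{ijij}=-\frac{5}{128\pi^2}\,K(y_i,y_j). \tag{4}
$$
For $N=1$ this is the known result [1,13].

### 2.2 From SMEFT to WET

We work at leading order with one common matching scale. The QCD running factors for a scale of 30 TeV are $\eta_B\simeq0.72$ (to $m_b$) and $\eta_D\simeq0.70$ (to 3 GeV). They vary by about 4% for scales between 5 and 100 TeV, which we ignore.

In the standard CKM parametrization [14], $V_{tb}V_{ts}^*=-0.0411\,e^{-i\beta_s}$ with $\beta_s=0.019$. We take $\alpha=1/133$. Then $\delta C_9^\ell=-\delta C_{10}^\ell=\mathcal C(0)_{\ell\ell}$, where
$$
\mathcal C(t)=-e^{i\beta_s}\Lambda^2X_{sb}(t),\qquad \Lambda^2=\frac{\pi}{\sqrt2G_F\alpha|V_{tb}V_{ts}^*|}=616\ \mathrm{TeV}^2. \tag{5}
$$

Let $h$ be the leptoquark $B_s$ mixing amplitude divided by the SM one. With $C^{LL(\rm SM)}_{bs}=1.31\times10^{-3}$ [1], Eq. (4) becomes
$$
h=\frac1{\Lambda_s^2}\int_0^\infty\! dt\;\mathrm{Tr}\,[\mathcal C(t)^2],\qquad \frac1{\Lambda_s^2}=\frac{5\eta_BG_F\alpha^2}{128\sqrt2\,\pi^4C^{LL(\rm SM)}_{bs}}=\frac1{(99\ \mathrm{TeV})^2}. \tag{6}
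$$

For charm we define
$$
\begin{aligned}
\hat y_u&=y_u/V_{us}^*=y_s+\kappa_uy_b+4.33\,y_d, &\kappa_u&=V_{ub}^*/V_{us}^*=0.0166\,e^{i\,65.7^\circ},\\
\hat y_c&=y_c/V_{cs}^*=y_s+\kappa_cy_b-0.231\,y_d, &\kappa_c&=V_{cb}^*/V_{cs}^*=0.0430 .
\end{aligned}\tag{7}
$$
The leptoquark contribution to $2M_{12}/\Gamma_D$, with its phase taken relative to $(V_{us}V_{cs}^*)^2$ and up to an overall sign, is
$$
x^{\rm LQ}=\frac{5\eta_D|V_{us}V_{cs}|^2}{128\pi^2}\,\frac{\langle O_1\rangle}{m_D\Gamma_D}\,K(\hat y_u,\hat y_c)=3.6\ \mathrm{TeV}^2\times K(\hat y_u,\hat y_c). \tag{8}
$$
Here we used $\langle O_1\rangle=0.0805(57)\,\mathrm{GeV}^4$ [15] and $\tau_D=410$ fs.

## 3. CP-even and odd constraints

Ranges below are Gaussian 95% intervals.

### 3.1 $b\to s\mu\mu$ constraints

LHCb finds $\mathrm{Im}\,C_9=-0.23\pm0.11\pm0.04$ and $\mathrm{Im}\,C_{10}=-0.17\pm0.14\pm0.04$ [4]. We neglect photon penguins, which add about 1% of $\sum_\ell\delta C_9^\ell$ to $C_9$. Half the difference of the two measurements then estimates $\mathrm{Im}\,\delta C_9^\mu$. Its error is at most the mean of the two errors, whatever their correlation, so
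$$
\mathrm{Im}\,\delta C_9^\mu=-0.03\pm0.13,\qquad |\mathrm{Im}\,\delta C_9^\mu|\le0.29. \tag{9}
$$
This does not constrain the electron or tau coefficients.

### 3.2 $B_s$–$\bar B_s$ mixing constraints

We use the averages $\Delta M_s=17.766(6)\,\mathrm{ps}^{-1}$ and $\phi_s=-0.053(13)$ quoted in [7], together with $\Delta M_s^{\rm SM}=18.23(63)\,\mathrm{ps}^{-1}$ [16]. They give $|1+h|=0.975\pm0.034$ and $\arg(1+h)=-0.015\pm0.013$. Rounding outwards,
$$
-0.10\le\mathrm{Re}\,h\le0.05,\qquad|\mathrm{Im}\,h|\le0.045. \tag{10}
$$

### 3.3 $D^0$–$\bar D^0$ mixing constraints

The measured values are $x_{12}=(0.401\pm0.043)\%$ [17] and $\phi_2^M=4^{+11}_{-10}$ mrad [18]. The SM phase is estimated at about 2 mrad [19].

The SM value of $x_{12}$ is not reliably known. As is customary, we assume that it does not hide a much larger new contribution, and require $|x^{\rm LQ}|\le0.5\%$. The phase gives $|\mathrm{Im}\,x^{\rm LQ}|\le1.2\times10^{-4}$. Thus
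$$
|K(\hat y_u,\hat y_c)|\le\omega^2,\quad \omega=0.0373\ \mathrm{TeV}^{-1};\qquad |\mathrm{Im}\,K(\hat y_u,\hat y_c)|\le\epsilon=3.3\times10^{-5}\ \mathrm{TeV}^{-2}. \tag{11}
$$

## 4. Implications for the $S_3$ model

For one triplet, $\mathcal C(t)$ has rank one. With $T=\sum_\ell\delta C_9^\ell$, Eqs. (6) and (10) give
$$
h=(mT/\Lambda_s)^2,\qquad |\mathrm{Im}\,T|=\frac{\Lambda_s}{m}\sqrt{\frac{|h|-\mathrm{Re}\,h}{2}}\le\frac{32\ \mathrm{TeV}}{m}. \tag{12}
$$
For muon couplings only, this is the $B_s$ bound of [1] with present inputs. We first determine how far it extends.

Suppose that each triplet couples to one lepton flavour, with $N_\ell\ge1$ triplets for each flavour present. Suppose also that their contributions to $\delta C_9$ all have the phase $\varphi$, up to arbitrary signs. Then, for any spectrum,
$$
e^{-2i\varphi}h\ \ge\ \frac{M^2}{\Lambda_s^2}\sum_\ell\frac{|\delta C_9^\ell|^2}{N_\ell^2}. \tag{13}
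$$

To see this, write $\mathcal C(t)_{\ell\ell}=e^{i\varphi}f(t)$ with $f$ real. Set $v=M^2/(t+M^2)$ and $\rho_a=m_a^2/M^2-1\ge0$. Then $f=vR(v)/\prod_a(1+\rho_av)$, where $R$ is a real polynomial of degree below $N_\ell$, and
$$
\int_0^\infty\! f^2dt=M^2\!\int_0^1\!\frac{R(v)^2\,dv}{\prod_a(1+\rho_av)^2}\ge\frac{M^2\int_0^1R^2dv}{\prod_a(1+\rho_a)^2}\ge\frac{M^2f(0)^2}{N_\ell^2}.
$$
The last step expands $R$ in Legendre polynomials on $[0,1]$. Cauchy–Schwarz then gives $R(1)^2\le\sum_{k<N_\ell}(2k+1)\int_0^1R^2dv=N_\ell^2\int_0^1R^2dv$. Every $R$ is attainable for distinct masses, so the constant is approached as $\rho_a\to0$ and cannot be improved.

Without these hypotheses, $B_s$ mixing gives no bound. Take one triplet with $y_d=0$ and, in the basis $(e,\mu,\tau)$,
$$
y_b=\frac{g_b}{\sqrt2}(0,1,1),\qquad y_s=\frac{g_s}{\sqrt2}\,e^{-i\varphi}(0,1,-1). \tag{14}
$$
Here $h=0$, while $\delta C_9^\mu=-\delta C_9^\tau$ has modulus $\Lambda^2g_sg_b/2m^2$ and an arbitrary phase.

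### 4.1 A bound that survives cancellations

Define $p=(\hat y_c+\hat y_u)/2$, $q=(\hat y_c-\hat y_u)/2$ and $r=p-y_s$. By Eq. (7), $q$ and $r$ do not contain $y_s$, and
$$
g(q)\le0.020\,g_b+2.3\,g_d,\qquad g(r)\le0.026\,g_b+2.1\,g_d. \tag{15}
$$

Our main result is that, for every $N$, every spectrum and all complex couplings, the condition $\mathrm{Re}\,K(\hat y_u,\hat y_c)\le\omega^2$ implies
$$
\boxed{\ \Big(\sum_{\ell=e,\mu,\tau}|\delta C_9^\ell|^{4/3}\Big)^{3/4}\le F\equiv\frac{\Lambda^2g_b}{M^2}\left[\sqrt{\omega M+(3+2\sqrt2)\,g(q)^2}+g(r)\right].\ } \tag{16}
$$
In particular, $F$ bounds each $|\mathrm{Im}\,\delta C_9^\ell|$. For $y_d=0$, the quark flavour structure of [1], the terms $g(q)$ and $g(r)$ are CKM suppressed and
$$
F\simeq\frac{\Lambda^2g_b\sqrt\omega}{M^{3/2}}=0.72\,g_b\left(\frac{30\ \mathrm{TeV}}{M}\right)^{3/2}. \tag{17}
$$

The reason is that $u$ and $c$ both inherit the same coupling $y_s$. The leading charm amplitude is therefore the square of a Hermitian matrix, and no choice of phases can cancel it. The full derivation has three steps. We use the norm $\|A\|^2=\int_0^\infty dt\,\mathrm{Tr}\,AA^\dagger$ and set $P=\|X_{pp}\|$ and $Q=\|X_{qq}\|$.

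*Charm mixing bounds $P$.* Since $\hat y_u=p-q$ and $\hat y_c=p+q$,
$$
X_{\hat y_u\hat y_c}=A+B,\qquad A=X_{pp}-X_{qq},\qquad B=X_{pq}-X_{qp}.
$$
The matrix $A$ is Hermitian and $B$ is anti-Hermitian. Hence $\mathrm{Tr}\,AB$ is imaginary and $\mathrm{Re}\,K(\hat y_u,\hat y_c)=\|A\|^2-\|B\|^2$. The triangle inequality gives $\|A\|\ge|P-Q|$.

To bound $B$, let $\Pi_p=D^{1/2}pp^\dagger D^{1/2}$, and define $\Pi_q$ likewise. Cyclicity of the trace gives $\|\Pi_p\|=P$, $\|\Pi_q\|=Q$ and
$$
\|X_{pq}\|^2=\int_0^\infty\! dt\;\mathrm{Tr}\,\Pi_p\Pi_q\le PQ .
$$
Therefore $\|B\|^2\le4PQ$, and $P^2-6PQ+Q^2\le\omega^2$. Solving for $P$,
$$
P\le3Q+\sqrt{\omega^2+8Q^2}\le\omega+(3+2\sqrt2)\,Q .
$$
Because $X_{qq}$ is positive semidefinite, $\mathrm{Tr}X_{qq}^2\le(\mathrm{Tr}X_{qq})^2\le g(q)^4/(t+M^2)^2$. Integrating gives $Q\le g(q)^2/M$, so
$$
PM\le\omega M+(3+2\sqrt2)\,g(q)^2. \tag{18}
$$

*$P$ bounds the tree-level coefficients.* Let $\xi_\ell=X_{pp}(0)_{\ell\ell}\ge0$. The ratio $m_a^2/(t+m_a^2)$ increases with $m_a$, so $X_{pp}(t)_{\ell\ell}\ge\xi_\ell M^2/(t+M^2)$. The off-diagonal entries only add to $\mathrm{Tr}X_{pp}^2$. Integrating,
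$$
\sum_\ell\xi_\ell^2\le P^2/M^2. \tag{19}
$$

*Transfer to $b\to s$.* Write $X_{sb}=X_{py_b}-X_{ry_b}$. Let $\zeta_\ell=X_{y_by_b}(0)_{\ell\ell}$, so that $\sum_\ell\zeta_\ell\le g_b^2/M^2$. Cauchy–Schwarz in the triplet index gives $|X_{py_b}(0)_{\ell\ell}|^2\le\xi_\ell\zeta_\ell$. Hölder's inequality and Eq. (19) then give
$$
\sum_\ell|X_{py_b}(0)_{\ell\ell}|^{4/3}\le\Big(\sum_\ell\xi_\ell^2\Big)^{1/3}\Big(\sum_\ell\zeta_\ell\Big)^{2/3}\le\left(\frac{g_b\sqrt{PM}}{M^2}\right)^{4/3}.
$$
The remaining term obeys $\sum_\ell|X_{ry_b}(0)_{\ell\ell}|\le g(r)g_b/M^2$, and this sum also bounds its $4/3$-norm. The triangle inequality for that norm, with Eqs. (5) and (18), proves Eq. (16).

The bound is close to optimal. In the example (14), choose $g_s^2=\omega m-|\kappa_u\kappa_c|g_b^2$. Then $K(\hat y_u,\hat y_c)=(g_s^2+\kappa_u^*\kappa_cg_b^2)^2/m^2$ satisfies both conditions (11) for $m\ge1.5\,g_b^2$ TeV. The boxes for $B_s$, $B_d$ and $K^0$ mixing vanish. Up to CKM-suppressed terms, the left side of Eq. (16) equals $2^{-1/4}F\simeq0.84F$, for any phase of $\delta C_9^\mu$. Meson mixing therefore cannot lower $F$ by more than about 16%.

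Some dependence on $g_d$ is unavoidable. For one triplet whose Yukawa matrix is proportional to a unitary matrix, every $\Delta F=2$ box vanishes while $\delta C_9$ need not. Hierarchical couplings are harmless, however. Allowing $g_d\le|V_{td}|g_b$ raises $F$ by 5% at $M=30$ TeV and $g_b=2.2$.

### 4.2 The CP-odd constraint from charm

For one triplet with $y_d=0$, the charm phase gives further information. Let $H=\sum_\ell y_{s\ell}^*y_{b\ell}=-e^{-i\beta_s}m^2T/\Lambda^2$. Then, exactly,
$$
K(\hat y_u,\hat y_c)=\frac{W^2}{m^2},\qquad W=g_s^2+\kappa_cH+\kappa_u^*H^*+\kappa_u^*\kappa_cg_b^2. \tag{20}
$$

From Eq. (7), $\kappa_c-\kappa_u=0.0392\,e^{-i\,22.7^\circ}$, $|\kappa_u+\kappa_c|=0.052$ and $\kappa_u^*\kappa_c=(2.9-6.5i)\times10^{-4}$. Define $z_0=\Lambda^2g_b^2/m^2$ and $\theta=22.7^\circ+\beta_s=23.8^\circ$. Using $g_s\ge|H|/g_b$ in the real part, we find
$$
\begin{aligned}
\mathrm{Im}\,W&=-0.0392\,\frac{m^2}{\Lambda^2}\left[\mathrm{Im}(Te^{-i\theta})+0.0166\,z_0\right],\\
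\mathrm{Re}\,W&\ge\frac{|H|^2}{g_b^2}-0.052\,|H|=\frac{m^2}{\Lambda^2}\,\frac{|T|\,(|T|-0.052\,z_0)}{z_0}.
\end{aligned}
$$
The second condition in (11) reads $2|\mathrm{Re}\,W\,\mathrm{Im}\,W|\le\epsilon m^2$. With $m$ in TeV, and whenever both brackets are positive, it implies
$$
|T|\,\big(|T|-0.052\,z_0\big)\big(|\mathrm{Im}(Te^{-i\theta})|-0.0166\,z_0\big)\le\frac{\epsilon\Lambda^6g_b^2}{0.0784\,m^4}\simeq1.0\times10^5\,\frac{g_b^2}{m^4}. \tag{21}
$$
Increasing $g_b$ only weakens this inequality, so $g_b$ may be replaced by any upper limit.

The $B_s$ phase is blind along the real and imaginary axes of $T$. The charm phase is blind near the line $\arg T=\theta$. Together they close all directions.

Explicitly, let $Y=|\mathrm{Im}\,T|$. Equations (10) and (12) give $|\mathrm{Re}\,T|\,Y\le220/m^2$, and hence $|\mathrm{Im}(Te^{-i\theta})|\ge Y\cos\theta-220\sin\theta/(m^2Y)$. Inserting this and $|T|\ge Y$ into Eq. (21) shows that $Y$ cannot exceed the largest root of
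$$
\big(Y-0.052\,z_0\big)\Big(0.915\,Y^2-0.0166\,z_0Y-\frac{89}{m^2}\Big)=1.0\times10^5\,\frac{g_b^2}{m^4}. \tag{22}
$$
This limit uses only CP-violating observables.

It also bounds each lepton flavour separately. The difference $\delta C_9^\ell-T/2$ is proportional to $\frac12\sum_{\ell'}\pm\,y_{s\ell'}^*y_{b\ell'}$, so its modulus is at most $\Lambda^2g_sg_b/2m^2$ (Buzano's inequality [20]). For one triplet $Pm=g(p)^2$, so Eq. (18) and $g_s\le g(p)+g(r)$ give $\Lambda^2g_sg_b/m^2\le F$. Thus
$$
|\mathrm{Im}\,\delta C_9^\ell|\le\tfrac12\,(F+Y_{\max}), \tag{23}
$$
where $Y_{\max}$ is the smaller of the limits from Eqs. (12) and (22).

### 4.3 Combined constraints

The table gives upper limits on $|\mathrm{Im}\,\delta C_9^\ell|$ for $y_d=0$ and $g_b\le2.2$. For one triplet this value is the perturbative unitarity limit, $|y|^2\le8\pi/(3\sqrt3)$ [9,11]. For several triplets it is a benchmark, which can be changed in Eq. (16).

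| Model | Constraint | $M=10$ TeV | 30 TeV | 50 TeV | 100 TeV |
|---|---|---|---|---|---|
| One triplet, one lepton | $B_s$ mixing, as in [1] | 3.2 | 1.1 | 0.64 | 0.32 |
| One triplet, one lepton | $Y_{\max}$ (new) | 3.2 | 0.99 | 0.50 | 0.20 |
| One triplet, any leptons | Eq. (23) (new) | 6.2 | 1.3 | 0.63 | 0.23 |
| Any sector | $g_s,g_b\le2.2$ only | 30 | 3.3 | 1.2 | 0.30 |
| Any sector | Eq. (16) (new) | 9.2 | 1.7 | 0.77 | 0.27 |

In the model of [1], Eq. (22) is stronger than the $B_s$ bound for all $m\ge25$ TeV. The gain grows for weaker coupling. For $g_b\le1$ the second row becomes $2.5,\ 0.60,\ 0.31,\ 0.14$.

For a general sector, Eq. (16) improves on the coupling limit by a factor of three at 10 TeV and two at 30 TeV. The two meet near 120 TeV. The result depends only on the fourth root of the allowed $|x^{\rm LQ}|$, so doubling that allowance raises $F$ by at most 19%.

For muons, the direct measurement (9) is the strongest limit at low mass. In the model of [1], Eq. (22) overtakes it at 75 TeV, whereas $B_s$ mixing would do so only at 110 TeV. For electrons and taus, Eq. (9) does not apply.

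### 4.4 Predictions of CPV observables

The derivation of Eq. (21) also gives a lower limit on CP violation in charm. The quantity $|\mathrm{Im}\,x^{\rm LQ}|$ is at least $1.2\times10^{-4}$ times the ratio of the left side of Eq. (21) to its right side.

For example, take the model of [1] with $\delta C_9^\mu=\pm0.2i$ and $m=80$ TeV. Then $\phi_s$ is unchanged and $\Delta M_s$ falls by 2.6%, less than its theory error. For every $g_b\le2.2$, however, $\phi_2^M$ shifts by at least 15 mrad. This is far above the SM estimate and comparable to the present experimental error.

The tagged asymmetry in $B_s\to\mu\mu$ is $S_{\mu\mu}=\sin[2\arg(C_{10}/C_{10}^{\rm SM})-\arg(1+h)]$. We insert Eq. (9), the measured $\mathrm{Re}\,C_{10}=-4.04$ [4] and the measured $\arg(1+h)$. For any number of triplets this gives
$$
S_{\mu\mu}=0.00\pm0.07,\qquad|S_{\mu\mu}|\le0.13. \tag{24}
$$
The single-triplet fit of [7] gives $[-0.106,\,0.311]$ at the same nominal confidence level. The narrower range here is due to the unbinned LHCb analysis [4], not to Eq. (16).

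## 5. Conclusion

The suppression of CP violation for a heavy $S_3$ was previously derived from $B_s$ mixing, for one triplet coupled to one lepton. That argument extends to models with a single phase, with the sharp constant in Eq. (13), but a second lepton flavour can remove it entirely.

We have shown that the suppression nevertheless persists. For couplings to the $s$ and $b$ doublets, positivity of the charm box bounds all three coefficients $\delta C_9^\ell$, for any number of triplets and any masses and phases. The bound (16) falls as $g_bM^{-3/2}$ and is nearly saturated. In the original model, the charm mixing phase probes the imaginary direction that $\phi_s$ misses and gives a stronger limit above 25 TeV.

These results hold at leading order. They require limits on $g_b$ and $g_d$, and assume that contributions from outside the $S_3$ sector do not cancel a large leptoquark effect in charm mixing. Better measurements of $\phi_2^M$ will tighten the bound on the leptoquark phase directly.
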